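\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\catC}{\mathbb{C}}
\newcommand{\RS}{\mathcal{R}}
\newcommand{\poi}{\mathbin{;}}
\newcommand{\col}[1]{\lVert #1\rVert}
\newcommand{\yes}{\bullet}
\newcommand{\no}{\cdot}
\newcommand{\region}[9]{\left[\begin{smallmatrix}#1&#2&#3\\#4&#5&#6\\#7&#8&#9\end{smallmatrix}\right]}

\title{Confluence of Rewriting with Interfaces:\\ A Proof on a Three-by-Three Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

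\begin{document}
\maketitle

\begin{abstract}
Bonchi, Gadducci, Kissinger, Soboci\'nski and Zanasi proved that double-pushout
rewriting with interfaces (DPOI) is locally confluent whenever its pre-critical
pairs are joinable, and hence that confluence is decidable for computable
terminating systems. We give a short proof of this theorem, for arbitrary rules
and arbitrary matches. Two steps from the same object determine a three-by-three
grid of pullbacks. Deleting one corner of the grid leaves a pre-critical pair, and
the corner supplies its context. The pushouts needed to verify this are read off
from unions and intersections of subsets of the grid. The argument uses neither
adhesivity nor a factorisation system, so it also applies to categories that the
original theorem does not cover.
\end{abstract}

\section{Introduction}

String diagrams can be represented as hypergraphs, with an interface recording
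their inputs and outputs. Under this representation, equational reasoning becomes
\emph{double-pushout rewriting with interfaces} (DPOI). To decide equations by
comparing normal forms, one needs a way of telling whether a terminating system is
\emph{confluent}.

For terms, the test of Knuth and Bendix~\cite{KB} is to join all critical pairs.
Plump~\cite{Plump} showed that this test is unsound for ordinary double-pushout
(DPO) rewriting, where confluence of terminating systems is undecidable. Bonchi,
Gadducci, Kissinger, Soboci\'nski and Zanasi~\cite{ESOP,SDRT3} discovered that
interfaces restore it. Their main theorem~\cite[Theorem~3.1]{SDRT3} says that a DPOI
system whose pre-critical pairs are all joinable is locally confluent. It allows
rules and matches that are not mono, which matters for string diagrams.

Their proof works inside the joint image of the two matches. It restricts both
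steps to that subobject by a decomposition lemma for pushouts, relates the result
to the original object by a lemma on cubes in adhesive categories, extends the
joining derivations step by step, and finally compares their endpoints.

In this paper we take a different route, on which no subobject appears. Each of the
two steps cuts the object into a left-hand side, a boundary and a complement.
Making both cuts gives nine pieces, arranged in a grid. One corner of the grid is
the part common to the two complements. We glue the other eight pieces to obtain
the source of a pre-critical pair. Since gluing turns unions of sets of pieces into
pushouts, what remains to be checked is a few identities between subsets of a
nine-element set. The table compares the two proofs.

\begin{center}
\small
\begin{tabular}{p{2.9cm}|p{5.5cm}|p{5.1cm}}
 & Bonchi et al.~\cite{SDRT3} & This paper\\ \hline
Hypotheses beyond pushouts and pullbacks &
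 coproducts, epi-mono factorisations, adhesivity, all pushouts stable &
 stability of pushouts along the left legs of rules\\ \hline
Finding the pair and its context &
 image factorisation, clipping, mixed decomposition lemma, cube lemma &
 deleting a corner of the grid\\ \hline
Transporting a join &
 embedding construction, comparison of endpoints &
 associativity of pushouts
\end{tabular}
\end{center}

\paragraph*{Synopsis.}
Section~\ref{sec:background} fixes the definitions of DPOI rewriting and of
contexts. Section~\ref{sec:confluence} builds the grid and derives local confluence
(Theorem~\ref{thm:main}) and decidability (Corollary~\ref{cor:dec}).
Section~\ref{sec:conclusions} comments on the scope of the argument. The proof of
Theorem~\ref{thm:main} relies only on universal properties and the pasting law for
pushouts.

\paragraph*{Related work.}
The theorem and the notion of pre-critical pair with interface are due to Bonchi et
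al.~\cite{ESOP,SDRT3}. Zanasi~\cite{Zanasi} applies the theorem under the same
hypotheses, and Matsui et al.~\cite{Matsui} build on its left-connected variant to
enumerate critical pairs.

Treating cospans as contexts, as we do in Section~\ref{sec:contexts}, is a known
device~\cite{GH,SS}. The plan of factoring two steps through a common context comes
from the reactive systems of Leifer and Milner~\cite{LM}, and Bruggink et
al.~\cite{BCHK} use it to prove a critical pair lemma. As explained in~\cite{SDRT3},
that lemma, combined with results on reactive systems over cospans, gives a variant
of the theorem restricted to mono matches.

Some ingredients of the grid also have precedents. Pullbacks of the left-hand sides
and boundaries of two rules are used to describe independence and
conflict~\cite{Corradini,ACR}. Overlaps are built as pushouts in the theory of
essential critical pairs~\cite{LEO}, and for mono matches in an adhesive category
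our overlap is the usual union of subobjects~\cite{LS}. Heindel~\cite{Heindel}
studies colimit decompositions of DPO steps, and Lemma~\ref{lem:regions} below is
folklore. Our contribution is to obtain the pair, its context and the pushouts
relating them from the single grid, with no condition on monos. We are not aware of
an earlier proof along these lines.

\section{Background}\label{sec:background}

\begin{notation}
Throughout, $\catC$ is a category with pushouts and pullbacks. We write $X+_KY$ for
a pushout and $X\times_GY$ for a pullback. A pushout square with vertex $G$ is
\emph{stable} if pulling it back along any arrow $X\to G$ gives a pushout square
with vertex $X$.
\end{notation}

\subsection{DPO rewriting with interfaces}

A \emph{rule} is any span $L\leftarrow K\to R$ in $\catC$, and a \emph{system} $\RS$
is a finite set of rules. An \emph{object with interface} $I$ is an arrow
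$G\leftarrow I$, taken up to isomorphisms of $G$ that commute with the arrows from
$I$. There is a \emph{step} $(G\leftarrow I)\Rightarrow(H\leftarrow I)$ when some
rule of $\RS$ fits into a commuting diagram
\[
\xymatrix@R=13pt@C=26pt{
L\ar[d]_f & K\ar[l]\ar[d]\ar[r] & R\ar[d]\\
G & C\ar[l]\ar[r] & H\\
& I\ar[u]\ar[ul]\ar[ur] &
}
\]
whose two squares are pushouts. We call $f$ the \emph{match} and $C$ the
\emph{complement}. No arrow is required to be mono.

A \emph{branching} is a pair of steps with the same source. It is \emph{joinable}
if its two results rewrite, in zero or more steps, to the same object with
interface. The system is \emph{locally confluent} if every branching is joinable,
and \emph{confluent} if the same holds for any two finite sequences of steps with
the same source. It is \emph{terminating} if it has no infinite sequence of steps.

\subsection{Contexts}\label{sec:contexts}

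A \emph{context} is a cospan $K\to C\leftarrow J$, taken up to isomorphism and named
after its middle object. It acts on an object with interface $X\leftarrow K$, and
composes with a context $J\to E\leftarrow I$, by pushout:
\[
C[X]\;=\;(X+_KC\leftarrow J),
\qquad
C\poi E\;=\;(K\to C+_JE\leftarrow I).
\]
The pasting law gives $(X+_KC)+_JE\cong X+_K(C+_JE)$, compatibly with the arrows
from $I$. That is,
\begin{equation}\label{eq:assoc}
E[C[X]]=(C\poi E)[X].
\end{equation}
In this notation, the steps are exactly the pairs $C[L]\Rightarrow C[R]$, for a rule
$L\leftarrow K\to R$ and a context $K\to C\leftarrow J$.

\begin{lemma}\label{lem:context}
If $(X\leftarrow J)\Rightarrow(Y\leftarrow J)$, then $E[X]\Rightarrow E[Y]$ for
every context $J\to E\leftarrow I$.
\end{lemma}
\begin{proof}
Write the step as $C[L]\Rightarrow C[R]$. By~\eqref{eq:assoc}, the required step is
$(C\poi E)[L]\Rightarrow(C\poi E)[R]$.
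\end{proof}

\section{Confluence for DPO rewriting with interfaces}\label{sec:confluence}

Written out in full, a branching is a commuting diagram with four pushout squares:
\begin{equation}\label{eq:branching}
\vcenter{\xymatrix@R=14pt{
R_1\ar[d] & K_1\ar[l]\ar[d]\ar[r] & L_1\ar[dr]^{f_1} & &
L_2\ar[dl]_{f_2} & K_2\ar[l]\ar[d]\ar[r] & R_2\ar[d]\\
H_1 & C_1\ar[l]\ar[rr] & & G & & C_2\ar[ll]\ar[r] & H_2\\
& & & I\ar@/^/[ull]\ar@/_/[urr]\ar@{}[u]|{(\dagger)} & & &
}}
\end{equation}

\begin{definition}[Pre-critical pair~\cite{SDRT3}]
The branching~\eqref{eq:branching} is a \emph{pre-critical pair} if $f_1$ and $f_2$
are jointly epi and $(\dagger)$ is a pullback.
\end{definition}

When coproducts exist, the first condition says that $[f_1,f_2]\colon L_1+L_2\to G$
is epi, which is how it is phrased in~\cite{SDRT3}. Besides the existence of
pushouts and pullbacks, we need just one hypothesis.

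\begin{assumption}\label{ass}
For each rule $L\leftarrow K\to R$ of $\RS$, pushouts along $K\to L$ are stable.
\end{assumption}

This is implied by~\cite[Assumption~3.1]{SDRT3}, which asks among other things that
all pushouts be stable. In particular, it holds for all systems on finite labelled
hypergraphs.

Our tool for producing pushouts is the following lemma. Let $P$ be a finite poset
with a least element, and let $F\colon P\to\catC$ be a functor. A \emph{region} is a
non-empty down-closed subset of $P$. Regions are closed under binary union and
intersection. We write $\col{U}$ for the colimit of $F$ restricted to the region
$U$. If $U$ has a greatest element $p$, then $\col{U}=F(p)$. An inclusion
$U\subseteq V$ induces an arrow $\col{U}\to\col{V}$, functorially, so every diagram
of such arrows commutes.

\begin{lemma}\label{lem:regions}
Every region has a colimit. For any two regions $U$ and $V$, the inclusions exhibit
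$\col{U\cup V}$ as the pushout $\col{U}+_{\col{U\cap V}}\col{V}$.
\end{lemma}
\begin{proof}
If $p\le q$ in $U\cup V$, then whichever of $U,V$ contains $q$ also contains $p$.
A cocone on $U\cup V$ is therefore the same as a cocone on $U$ and a cocone on $V$
that agree on $U\cap V$. So if $U$, $V$ and $U\cap V$ have colimits, the stated
pushout is a colimit on $U\cup V$. Existence follows by induction on size, since a
region with no greatest element is a union of two smaller regions.
\end{proof}

\begin{construction}[The grid]\label{con:grid}
Fix a branching~\eqref{eq:branching}, and abbreviate $X\times_GY$ to $XY$. Pulling
back the two spans $L_i\leftarrow K_i\to C_i$ against each other gives the commuting
diagram
\[
\xymatrix@R=15pt@C=24pt{
L_1L_2 & L_1K_2\ar[l]\ar[r] & L_1C_2\\
K_1L_2\ar[u]\ar[d] & K_1K_2\ar[l]\ar[r]\ar[u]\ar[d] & K_1C_2\ar[u]\ar[d]\\
C_1L_2 & C_1K_2\ar[l]\ar[r] & C_1C_2
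}
\]
We view it as a functor on the poset of its nine positions, ordered along the
arrows. The centre is the least element. Consider the regions
\[
\mathsf L_1=\region\yes\yes\yes\yes\yes\yes\no\no\no\qquad
\mathsf K_1=\region\no\no\no\yes\yes\yes\no\no\no\qquad
\mathsf C_1=\region\no\no\no\yes\yes\yes\yes\yes\yes\qquad
\mathsf J=\region\no\no\no\no\yes\yes\no\yes\yes
\]
and let $\mathsf L_2,\mathsf K_2,\mathsf C_2$ be the transposes of the first three.

\medskip\noindent\emph{Recovering the two spans.}
Let $X$ be one of $L_1,K_1,C_1$, and let $\mathsf X$ be the region of the same name.
This region is the union of the regions with greatest elements $XL_2$ and $XC_2$,
which meet in the region with greatest element $XK_2$. Hence
\[
\col{\mathsf X}\;=\;XL_2+_{XK_2}XC_2\;=\;X .
\]
The first equality is Lemma~\ref{lem:regions}. The second is Assumption~\ref{ass},
applied to the pushout $G=L_2+_{K_2}C_2$ and the arrow $X\to G$. The colimit cocone
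consists of the first projections, followed on the middle row by $K_1\to X$. So the
inclusions $\mathsf L_1\supseteq\mathsf K_1\subseteq\mathsf C_1$ induce the given
span $L_1\leftarrow K_1\to C_1$. By symmetry the same holds for index $2$. Finally,
$\col{\mathsf J}$ is the corner $J:=C_1C_2$, and the inclusion
$\mathsf J\subseteq\mathsf C_i$ induces the projection $J\to C_i$.

\medskip\noindent\emph{Deleting the corner.}
Remove the bottom right position from the whole grid, from $\mathsf C_i$ and from
$\mathsf J$. This leaves the regions
\[
\mathsf S=\region\yes\yes\yes\yes\yes\yes\yes\yes\no\qquad
\mathsf D_1=\region\no\no\no\yes\yes\yes\yes\yes\no\qquad
\mathsf D_2=\region\no\yes\yes\no\yes\yes\no\yes\no\qquad
\mathsf B=\region\no\no\no\no\yes\yes\no\yes\no
\]
whose colimits we call $S$, $D_1$, $D_2$ and $B$. For $i=1,2$, the identities on the
left below are visible in the pictures, and Lemma~\ref{lem:regions} turns them into
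the pushouts on the right.
\begin{align}
\mathsf L_1\cup\mathsf L_2&=\mathsf S, &
\mathsf L_1\cap\mathsf L_2&=\region\yes\yes\no\yes\yes\no\no\no\no, &
S&=L_1+_{L_1L_2}L_2, \label{eq:overlap}\\
\mathsf L_i\cup\mathsf D_i&=\mathsf S, &
\mathsf L_i\cap\mathsf D_i&=\mathsf K_i, &
S&=L_i+_{K_i}D_i, \label{eq:step}\\
\mathsf D_i\cup\mathsf J&=\mathsf C_i, &
\mathsf D_i\cap\mathsf J&=\mathsf B, &
C_i&=D_i+_BJ. \label{eq:context}
\end{align}
All arrows in these squares are induced by inclusions of regions.
\end{construction}

\begin{example}
In directed graphs, let $G$ be the cycle
$x\xrightarrow{a}y\xrightarrow{b}z\xrightarrow{c}w\xrightarrow{d}x$. Let $L_1$ be the
path $ab$ and $L_2$ the path $bc$, and let $K_i$ consist of the two endpoints of
$L_i$. The cycle then runs around the rim of the grid:
\[
\begin{array}{c|c|c}
y\xrightarrow{b}z & y & x\xrightarrow{a}y\\ \hline
z & \varnothing & x\\ \hline
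z\xrightarrow{c}w & w & w\xrightarrow{d}x
\end{array}
\]
Deleting the corner leaves the path $S=abc$, on which both rules still apply. The
corner $J$ is the edge $d$, to be glued back along $B=\{x,w\}$.
\end{example}

\begin{theorem}[Local confluence]\label{thm:main}
Let $\RS$ be a system satisfying Assumption~\ref{ass} in a category with pushouts
and pullbacks. If all its pre-critical pairs are joinable, then $\RS$ is locally
confluent: whenever
$(H_1\leftarrow I)\Leftarrow(G\leftarrow I)\Rightarrow(H_2\leftarrow I)$, there is
some $W\leftarrow I$ with $(H_i\leftarrow I)\Rightarrow^*(W\leftarrow I)$ for
$i=1,2$.
\end{theorem}

\begin{proof}
Apply Construction~\ref{con:grid} to the branching. Put $Q=D_1\times_SD_2$, and
regard $D_i$ as the context $K_i\to D_i\leftarrow Q$. By~\eqref{eq:step} we have a
branching
\[
D_1[R_1]\;\Leftarrow\;(S\leftarrow Q)\;\Rightarrow\;D_2[R_2].
\]
Its matches are jointly epi by~\eqref{eq:overlap}, and its interface is a pullback
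by definition. It is thus a pre-critical pair, and there is some $V\leftarrow Q$
with $D_i[R_i]\Rightarrow^*(V\leftarrow Q)$ for $i=1,2$.

The two arrows $B\to D_i$ agree in $S$, so they induce an arrow $B\to Q$. Likewise,
the two arrows $I\to C_i$ induce an arrow $I\to J$. Define the context
\[
E\;=\;(Q\to Q+_BJ\leftarrow I),
\]
whose right leg passes through $J$. By pasting and~\eqref{eq:context}, the middle
object of $D_i\poi E$ is
\[
D_i+_Q(Q+_BJ)\;=\;D_i+_BJ\;=\;C_i .
\]
Its legs are $K_i\to D_i\to C_i$ and $I\to J\to C_i$, which are the arrows given
in~\eqref{eq:branching}. So $D_i\poi E$ is the context $K_i\to C_i\leftarrow I$ of
the $i$th step. Now~\eqref{eq:assoc} and Lemma~\ref{lem:context} give
\[
(H_i\leftarrow I)\;=\;C_i[R_i]\;=\;E[D_i[R_i]]\;\Rightarrow^*\;E[V]
\qquad(i=1,2),
\]
and we take $(W\leftarrow I)=E[V]$.
\end{proof}

\begin{remark}\label{rem:fewer}
The object $S$ need not be the joint image of the matches, and the arrow $S\to G$
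need not be mono. Suppose, for instance, that $f_1$ folds an edge into a loop at a
node that $f_2$ does not touch. Then the edge is still unfolded in $S$, and it is
the context $E$ that identifies its endpoints. Indeed, by~\eqref{eq:overlap} the
theorem only needs joinability of those pre-critical pairs whose matches form the
pushout of a span $L_1\leftarrow O\to L_2$.
\end{remark}

We turn to decidability. Following~\cite{SDRT3}, call $\RS$ \emph{computable} if
\begin{itemize}
\item pullbacks can be computed;
\item for any two rules, the jointly epi pairs $L_1\to S\leftarrow L_2$ (that is,
  the quotients of $L_1+L_2$) form a finite computable set up to isomorphism;
\item the steps from any given object with interface can be computed.
\end{itemize}
We read the last condition as the decision procedure of~\cite{SDRT3} uses it: the
steps, complements included, can be finitely listed up to isomorphism, and their
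results can be compared up to isomorphism. Systems on finite labelled hypergraphs
are computable.

\begin{corollary}\label{cor:dec}
Under the hypotheses on $\catC$ and Assumption~\ref{ass}, confluence of computable
terminating systems is decidable.
\end{corollary}
\begin{proof}
In a confluent system every branching, and so every pre-critical pair, is joinable.
The converse follows from Theorem~\ref{thm:main} and Newman's lemma~\cite{Newman},
which states that a terminating, locally confluent relation is confluent.

A pre-critical pair is determined up to isomorphism by two rules, two jointly epi
matches and a complement for each, its interface being their pullback. Hence the
pre-critical pairs can be finitely listed. Rewriting is terminating and finitely
branching, so by K\H{o}nig's lemma each object with interface has finitely many
reducts, and exhaustive search finds them. For each pair, it remains to test
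whether the two results have a reduct in common.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

Theorem~\ref{thm:main} and Corollary~\ref{cor:dec} contain Theorem~3.1 and
Corollary~3.1 of~\cite{SDRT3}, with the same notions of step and of pre-critical
pair. The application made there to string diagrams with Frobenius structure
therefore goes through unchanged. The criteria of~\cite{SDRT3} for left-connected
and convex rewriting are separate theorems, about a different class of pairs, and we
have not reproved them.

The shorter proof also has a wider range. Assumption~\ref{ass} holds for arbitrary
rules in any locally cartesian closed category with pushouts, because pullback
functors are then left adjoints. This includes all quasitoposes, and in particular
directed simple graphs~\cite{BHK}, which are not adhesive (see~\cite{BCCG}). It also
holds for left-linear rules in any adhesive category with all pushouts, since
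pushouts along monos are stable there~\cite{LS}. Finally, Remark~\ref{rem:fewer}
allows a confluence checker to skip every overlap that is not a pushout of the two
left-hand sides.

\end{document}
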